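# Slepian's lucky accident characterizes ellipsoids among smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let K be the operator that limits a function to a bounded set Ω ⊂ ℝ^d in space and to a bounded set S in frequency. For sets with smooth boundary, we prove that K commutes with an elliptic differential operator of some positive order if and only if both sets are ellipsoids. In the plane we classify all smooth pairs that admit any nonconstant commuting differential operator. For arbitrary bounded open sets, a commuting operator of order n must have polynomial coefficients of degree at most n. Smoothness is essential: we construct commuting elliptic operators for pairs of simplices and for matrix balls.

## 1. Introduction

Let d ≥ 2 and let Ω, S ⊂ ℝ^d be nonempty bounded open sets. Put

$$Kf(x)=\int_\Omega k(x-y)f(y)\,dy\quad(x\in\Omega),\qquad k(z)=(2\pi)^{-d}\int_S e^{iz\cdot\xi}\,d\xi .$$

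**Problem.** For which pairs (Ω, S) does K commute with a differential operator?

### Previous results

Slepian and Pollak [SP] found a commuting second-order operator for two intervals, a fact that Slepian later called a lucky accident. He extended it to two balls [S]. Faou and Le Hénaff [FL] extended it to domains bounded by quadrics, in particular to ellipsoids. Cartesian products give further examples.

It has long been expected that such pairs are exceptional; see Grünbaum, Longhi and Perlstadt [GLP] and Simons and Wang [SW]. However, [FL] notes that very few results are known even for second-order operators. I know of no earlier classification of the domains in any dimension d ≥ 2. Higher orders cannot be ignored, since they occur naturally for other kernels [CY].

In dimension one, Morrison [M] and Grabovsky and Hovsepyan [GH] classified the convolution kernels on an interval that commute with a second-order operator.

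### New results

Write D = −i∂. We consider operators $L=\sum_{|\alpha|\le n}a_\alpha D^\alpha$ with complex coefficients $a_\alpha\in C^\infty(\Omega)\cap L^1(\Omega)$.

- L *commutes* with K if LKf = KLf for all polynomials f. By density, this then holds for all $f\in C^\infty(\mathbb R^d)$.
- L is *elliptic* if its principal symbol p(x,ξ) is nonzero for x ∈ Ω and real ξ ≠ 0. Nothing is assumed on ∂Ω.
- A set is *smooth* if it is the interior of a compact d-dimensional $C^\infty$ submanifold with boundary. It need not be convex or connected.

**Theorem A.** Let Ω and S be arbitrary, and let L ≠ 0 have order n and commute with K. Then the coefficients of L are polynomials, and their maximal degree is n. Moreover, L commutes separately with $1_\Omega(x)$ and $1_S(D)$.

**Theorem B.** If Ω is smooth and K commutes with an elliptic operator of positive order, then Ω is an ellipsoid. If S is smooth too, then S is an ellipsoid. Thus a smooth pair admits such an operator if and only if both sets are ellipsoids.

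Ellipticity excludes operators that merely express a symmetry, such as the angular derivative for two coaxial solids of revolution. In the plane we can dispense with it.

**Theorem C.** Let d = 2 and let Ω, S be smooth. Then K commutes with a differential operator of positive order if and only if one of the following holds:

1. Ω and S are ellipses.
2. For some $A\in GL_2(\mathbb R)$, each of $A\Omega$ and $A^{-T}S$ is invariant under all rotations about a point.

Moreover, if Ω is a smooth Jordan domain other than an ellipse, there is no such operator for any bounded open S.

**Theorem D.** For every c > 0, K commutes with an explicit second-order elliptic operator in each of these cases:

1. $\Omega=\{0<x_1<\dots<x_d<1\}$ and $S=\{\xi_i>0,\ \sum\xi_i<c\}$.
2. Ω and S are the operator-norm balls of radii 1 and c in a space of real rectangular matrices.

The simplices in Theorem D are not even centrally symmetric. We do not classify nonsmooth pairs, or non-elliptic operators when d ≥ 3. As a by-product, Corollary 7 determines the smooth bounded domains in Bakry's problem on diffusion orthogonal polynomials, in every dimension.

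### Method

We start from the key idea of [GH]: differentiating the commutation relation on the diagonal gives constant-coefficient equations for the coefficients of L. Here the Nullstellensatz replaces their explicit elimination. We then compare the degree of the symbol with its order of vanishing at two boundary points with parallel tangent planes.

## 2. Proof of Theorem A

**Step 1: the coefficients are locally polynomial.** Write $L=\sum b_\alpha\partial^\alpha$, and let $L^t$ be its formal transpose. Testing on $C_c^\infty(\Omega)$ gives

$$L_x\,k(x-y)=L^t_y\,k(x-y),\qquad x,y\in\Omega. \tag{1}$$

With x = y + z, this reads

$$\sum_\alpha b_\alpha(y+z)\,\partial^\alpha k(z)=\sum_\alpha\sum_{\beta\le\alpha}\binom\alpha\beta\,((-\partial)^\beta b_\alpha)(y)\,\partial^{\alpha-\beta}k(z). \tag{2}$$

Apply $\partial_z^\gamma$ at z = 0, for every γ. We obtain a system $\sum_\alpha M_{\gamma\alpha}(\partial)b_\alpha=0$ with constant coefficients and finitely many unknowns.

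We claim that M(λ) has full column rank for every $\lambda\in\mathbb C^d\setminus\{0\}$. Suppose $(c_\alpha)\ne0$ is a null vector. Then $b_\alpha=c_\alpha e^{\lambda\cdot y}$ satisfies (2), because both sides are entire in z and have the same Taylor series. With $Q(\zeta)=\sum c_\alpha\zeta^\alpha$, this says

$$e^{\lambda\cdot z}Q(\partial)k=Q(\partial-\lambda)k. \tag{3}$$

The function u = Q(∂)k is nonzero and entire of exponential type. By (3), both u and $e^{\lambda\cdot z}u$ are bounded on ℝ^d.

If Re λ ≠ 0, then $e^{\lambda\cdot z/2}u$ decays exponentially at both ends of every real line parallel to Re λ. Its Fourier transform along such a line is analytic, and is compactly supported by the Paley–Wiener theorem. This forces u = 0, a contradiction.

If λ = iη with η real, the Fourier transform of (3) is

$$Q(i\xi-i\eta)\,(1_{S+\eta}-1_S)=0 .$$

Since S is bounded, η = 0. This proves the claim.

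The maximal minors of M therefore have no common zero outside the origin. By the Nullstellensatz, the ideal they generate contains all monomials of some degree r. By Cramer's rule, every element of this ideal, evaluated at ∂, annihilates every $b_\alpha$. Hence the $b_\alpha$ are locally polynomials.

**Step 2: separate commutation.** Let $L_0$ have polynomial coefficients and agree with L on a ball B ⊂ Ω. By analyticity, $L_0$ satisfies (1) on all of ℝ^{2d}. Thus $(L-L_0)_xk(x-y)=0$ for x ∈ Ω and y ∈ B, and hence for all y. Taking the Fourier transform in y shows that the full symbol of $L-L_0$ vanishes on Ω × S. So $L=L_0$.

For a bounded open set U, let 𝒜(U) consist of the operators T with polynomial coefficients such that

$$T(1_Uf)=1_U\,Tf$$

in distributions, for all smooth f. Equivalently, $\int_UTf\,\bar g=\int_Uf\,\overline{T^*g}$ for all smooth f and g, where T* is the formal adjoint. Thus 𝒜(U) is an algebra closed under adjoints.

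The global identity (1) says that L commutes with convolution by k. In other words, its Fourier conjugate $\hat L$ lies in 𝒜(S).

For smooth f, put $u=L(1_\Omega f)-1_\Omega Lf$, a compactly supported distribution. The entire function k∗u equals LKf − KLf = 0 on Ω, so it vanishes identically. Then the entire function $\hat u$ vanishes on S, so u = 0. Hence L ∈ 𝒜(Ω).

Conversely, L ∈ 𝒜(Ω) and $\hat L\in\mathcal A(S)$ together imply that L commutes with K.

**Step 3: the degree.** Fourier conjugation exchanges the order with the maximal degree of the coefficients. So it suffices to apply the following lemma to both L and $\hat L$.

**Lemma 1.** If 0 ≠ L ∈ 𝒜(U) has order n and coefficients of degree at most m, then n ≤ m.

*Proof.* Put T = L\*L. We have $Te^{\zeta\cdot x}=\tilde Te^{\zeta\cdot x}$, where $\tilde T$ acts in ζ, has polynomial coefficients, and has order at most 2m. Hence $T^je^{\zeta\cdot x}=\tilde T^je^{\zeta\cdot x}$.

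Apply Cauchy's estimates j times, shrinking a polydisc in ζ from radius 2 to radius 1 in equal steps. Taking Taylor coefficients at ζ = 0 then gives

$$\sup_U|T^jx^\alpha|\le\alpha!\,(Cj^{2m})^j,\qquad j\ge1. \tag{4}$$

Choose a real unit vector θ with p(·,θ) ≢ 0. Let u be the Taylor polynomial of $e^{iN\theta\cdot x}$ of degree AN. For a large fixed integer A, the remainder and its derivatives of order at most n tend to zero uniformly on U as N → ∞. So, with norms in L²(U),

$$\|u\|\asymp1,\qquad \|Lu\|\ge cN^n,\qquad \|T^ju\|\le e^{CN\log N}(Cj^{2m})^j,$$

where the last bound comes from (4).

Since T is symmetric on polynomials in L²(U), the sequence $\|T^ju\|$ is log-convex. Taking j = ⌈N log N⌉, we get

$$c^2N^{2n}\le\|u\|\,\|Tu\|\le\|u\|^2\left(\frac{\|T^ju\|}{\|u\|}\right)^{1/j}\le C'(N\log N)^{2m}.$$

Letting N → ∞ gives n ≤ m. ∎

This proves Theorem A. We may now write $L=\sum_{|\alpha|,|\beta|\le n}c_{\alpha\beta}x^\alpha D^\beta$ and define

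$$p=\sum_{|\beta|=n}c_{\alpha\beta}x^\alpha\xi^\beta,\qquad q=\sum_{|\alpha|=n}c_{\alpha\beta}x^\alpha\xi^\beta,\qquad R=\sum_{|\alpha|=|\beta|=n}c_{\alpha\beta}x^\alpha\xi^\beta .$$

Here p is the principal symbol of L. Up to sign, q is the principal symbol of $\hat L$, with the roles of x and ξ exchanged. They share the top-degree part R.

An affine change x ↦ Ax + b replaces (Ω, S) by $(A\Omega+b,\,A^{-T}S)$ and preserves all our hypotheses.

## 3. The symbol at the boundary

A *symbol of degree n* ≥ 1 will mean a polynomial p(x,ξ) that is homogeneous of degree n in ξ and has degree at most n in x.

Let Σ be a smooth hypersurface. Take local coordinates (ρ,y) with Σ = {ρ = 0}, and dual coordinates (σ,η). Write

$$p=\sum_{j=0}^np_j(\rho,y,\eta)\,\sigma^j,$$

so that $p_j$ is homogeneous of degree n − j in η. Call p *admissible along Σ* if, in all such coordinates, $\rho^{\lceil j/2\rceil}$ divides $p_j$ for every j.

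**Lemma 2.** If U is smooth and L ∈ 𝒜(U), the principal symbol of L satisfies these divisibility conditions along ∂U.

*Proof.* Write $L=\sum_\beta\ell_\beta\partial_y^\beta$, where $\ell_\beta$ is an ordinary differential operator in ρ of order at most j = n − |β|. Test the commutation on functions $\phi(\rho)(y-y_0)^\beta$ at $y=y_0$. This shows that each $\ell=\ell_\beta$, at each fixed y, commutes with the Heaviside function $1_+(\rho)$.

Taylor expansion of the coefficients gives

$$\ell=\sum_{r=1}^j\partial_\rho^r\,\pi_r(\rho\partial_\rho)+\ell'.$$

Here ℓ′ is a polynomial in $\rho\partial_\rho$ with smooth coefficients, so it commutes with $1_+$. The polynomial $\pi_r$ has degree at most j − r. Its coefficient in that degree is the $\rho^{j-r}$ Taylor coefficient of the coefficient of $\partial_\rho^j$ in ℓ.

For integers s ≥ 0,

$$0=[\ell,1_+]\rho^s=s!\sum_{r>s}\pi_r(s)\,\delta^{(r-s-1)} .$$

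Thus $\pi_r$ has the r roots 0, …, r − 1. It therefore vanishes whenever j − r < r, which is the assertion. ∎

Now fix a real ξ ≠ 0, and call the hyperplanes ξ·x = const *levels*. For a polynomial g(x), let $Z_m(g)$ be the set of points a near which

$$g(x)=O\big((|x-a|+|\xi\cdot(x-a)|^{1/2})^m\big).$$

In affine coordinates (s,y) centred at a, with s = ξ·(x − a), this means that every monomial $s^iy^\beta$ of g has *weight* 2i + |β| ≥ m.

Suppose Σ lies in an algebraic hypersurface. A *minimal equation* of Σ is a nonzero real polynomial F of least degree vanishing on Σ. By minimality, F is squarefree, and each irreducible factor vanishes on a nonempty open part of Σ. The common zeros of coprime polynomials have dimension at most d − 2. Hence F divides every polynomial vanishing on Σ, and ∇F ≠ 0 on a dense subset of Σ.

If p is admissible, then $\partial_\sigma p=0$ on Σ, so the vector $\partial_\xi p$ is tangent to Σ. Therefore

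$$\kappa(x,\xi)=\frac{\partial_\xi p(x,\xi)\cdot\nabla F(x)}{F(x)}$$

is a polynomial of degree at most n − 1 in x. For n = 2, this is the boundary equation of [BOZ].

**Lemma 3.** Let p be an admissible symbol of degree n, and let ξ be normal to Σ at a. Then $a\in Z_n(p(\cdot,\xi))$. If Σ has a minimal equation, then for every vector e with ξ·e = 1,

$$a\in Z_{n-1}\big(\kappa(\cdot,\xi)-2\partial_ep(\cdot,\xi)\big).$$

*Proof.* In the coordinates (s,y), Σ is a graph s = φ(y) with φ = O(|y|²). Put ρ = s − φ(y), which has weight 2. The constant covector ξ = ds has σ = 1 and η = ∇φ(y) = O(|y|). The j-th term of p(·,ξ) thus has weight at least 2⌈j/2⌉ + n − j ≥ n.

Next write F = ρu with u smooth. Where u ≠ 0,

$$\kappa-\rho^{-1}\partial_\sigma p=\partial_\sigma p\,\frac{\partial_\rho u}{u}+\partial_\eta p\cdot\frac{\partial_yu}{u}.$$

The right side satisfies the divisibility conditions in degree n − 1. The left side is smooth, and u ≠ 0 on a dense subset of Σ. So the left side satisfies those conditions everywhere. By the first paragraph, its value at ξ has weight at least n − 1.

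Also, at the covector ξ,

$$\rho^{-1}\partial_\sigma p-2\partial_sp(\cdot,\xi)=\sum_j\big(jp_j/\rho-2\partial_\rho p_j\big).$$

For odd j, the summand has weight at least (j − 1) + (n − j). For even j, the terms in $\rho^{j/2-1}$ cancel, and the weight is at least n. Finally, $\partial_e-\partial_s$ differentiates only in y, so it lowers weight by at most one. ∎

**Lemma 4.** Let deg g ≤ m, and let $x_\pm\in Z=Z_m(g)$ lie on different levels. Put

$$c=\tfrac12(x_++x_-),\qquad v=\tfrac12(x_+-x_-),$$

and write x = c + τv + y with y ⊥ ξ.

(a) We have $g=\sum_{0\le 2j\le m}G_j(y)(1-\tau^2)^j$, with $G_j$ homogeneous of degree m − 2j.

(b) The intersection of Z with any level is empty or an affine subspace.

(c) If Z meets a third level, then $g=G_0(y)$.

*Proof.* (a) The coefficient of $y^\beta$ is a polynomial in τ of degree at most m − |β|. It vanishes to order ⌈(m − |β|)/2⌉ at both τ = 1 and τ = −1.

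(b) Let a, a′ ∈ Z lie on one level, and choose b ∈ Z on another. By (a), the point reflections in (a + b)/2 and (a′ + b)/2 both multiply g by $(-1)^m$. So the polynomial g has period a − a′ and is constant in that direction. Thus Z contains the line through a and a′.

(c) The map y ↦ −y multiplies g by $(-1)^m$, so it preserves Z. If Z meets the level $\tau=\tau_3\ne\pm1$, then (b) gives $c+\tau_3v\in Z$. Hence $\sum G_j(y)(1-\tau_3^2)^j=O(|y|^m)$, and $G_j=0$ for j ≥ 1. ∎

**The chord identities.** Let p be an admissible symbol of degree n. Let $x_+$ be a convex combination of points of Σ that lie on one level and have normal ξ. Let $x_-$ be such a combination on another level. By Lemmas 3 and 4(b), $x_\pm\in Z_n(p(\cdot,\xi))$.

If n is odd, Lemma 4(a) shows that p(·,ξ) vanishes on the line through $x_\pm$. If n is even, it gives

$$p(c+\tau v,\xi)=p(c,\xi)\,(1-\tau^2)^{n/2}. \tag{5}$$

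Suppose n is even and Σ has a minimal equation. Apply the same argument to $\kappa-2\partial_ep$, with e = v/(ξ·v). Since n − 1 is odd, this polynomial vanishes on the line:

$$\kappa(c+\tau v,\xi)=\frac{2}{\xi\cdot v}\,\frac{d}{d\tau}\,p(c+\tau v,\xi). \tag{6}$$

The last lemma rules out holes and extra components.

**Lemma 5.** Let U be smooth, let p be a symbol of degree n admissible along ∂U, and let ℰ be an open ellipsoid. Suppose that, for a dense set of ξ, the set $Z_n(p(\cdot,\xi))$ lies in the two levels tangent to ℰ. Then U = ℰ.

*Proof.* Let Γ be a component of ∂U. By Lemma 3, the maximum and minimum of ξ·x on Γ are attained in $Z_n(p(\cdot,\xi))$. These two values are distinct. So Γ has the same support function as ℰ, and it contains all extreme points of $\bar{\mathcal E}$. As Γ is a connected hypersurface, Γ = ∂ℰ. ∎

## 4. Proof of Theorem B

### The spatial domain

By Theorem A and Lemma 2, the first assertion follows from the next proposition.

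**Proposition 6.** Let Ω be smooth, and let p be a symbol of degree n that is admissible along ∂Ω and elliptic in Ω. Then n is even and Ω is an ellipsoid.

*Proof.* **The boundary is algebraic.** The real and imaginary parts of $\partial_\xi p(\cdot,\zeta)$, for ζ ∈ ℝ^d, are polynomial vector fields tangent to ∂Ω. They span ℝ^d at each x ∈ Ω. Indeed, a real ν annihilating all of them satisfies $np(x,\nu)=\nu\cdot\partial_\xi p(x,\nu)=0$, so ν = 0. The determinant of d suitable fields is therefore a nonzero polynomial vanishing on ∂Ω.

Let F be a minimal equation of ∂Ω. Place the origin at a point of Ω where |F| attains its maximum over $\bar\Omega$. Then

$$\log|F(x)|=\log|F(0)|-x\cdot Hx+O(|x|^3),\qquad H\ge0,$$

and κ(0,ξ) = 0 for all ξ.

**The convex hull is symmetric.** Let C be the convex hull of $\bar\Omega$. For every ξ, the chord identities apply to any maximizer $x_+$ and any minimizer $x_-$ of ξ·x on C.

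We use the classical construction of an affine diameter through a given point (cf. [H]). Let λ ≥ 1 be least with C ⊂ −λC. By minimality, the two bodies have a common boundary point $x_+$ and a common outer supporting normal ξ there. Then $x_-=-x_+/\lambda$ minimizes ξ·x on C.

The chord from $x_-$ to $x_+$ passes through 0 at $\tau_0=-(\lambda-1)/(\lambda+1)$. Since p(0,ξ) ≠ 0, n is even. By (5) and (6),

$$0=\kappa(0,\xi)=-\frac{2n\tau_0}{(\xi\cdot v)(1-\tau_0^2)}\,p(0,\xi).$$

Hence λ = 1 and C = −C.

**The convex hull is an ellipsoid.** Put E(ξ) = p(0,ξ). Take any v ∈ ∂C, with an outer supporting normal ξ, and use $x_\pm=\pm v$. The terms linear in τ in (6) give

$$(\xi\cdot v)\ \nabla E(\xi)\cdot Hv=nE(\xi)\ne0. \tag{7}$$

So Hv ≠ 0 for all v ∈ ∂C, and H is positive definite. After a linear change of variables, H = I.

Let v be a point of ∂C nearest to the origin, or one farthest from it. In both cases we may take ξ = v. By Euler's identity, (7) becomes |v|² nE(v) = nE(v), so |v| = 1. Thus C is the closed unit ball.

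Finally, p(0,ξ) ≠ 0 shows that p(·,ξ) is not of the form $G_0(y)$. By Lemmas 4(c) and 5, Ω is the open unit ball. ∎

### The frequency domain

Now let S be smooth. We do not know that $\hat L$ is elliptic, so a different argument is needed. We may assume that Ω is the unit ball.

For |ξ| = 1, apply Lemma 4(a) to p(·,ξ) with $x_\pm=\pm\xi$. Its top-degree part is $R(\tau\xi+y,\xi)=\sum G_j(y)(-\tau^2)^j$. As n is even, there is no term linear in y. Therefore

$$R(\xi,\xi)=(-1)^{n/2}p(0,\xi)\ne0,\qquad(\partial_xR)(\xi,\xi)=nR(\xi,\xi)\,\xi . \tag{8}$$

We apply Section 3 to q and ∂S, with x now the covector.

**Two caps of ∂S are algebraic.** Let c ± rω, with |ω| = 1, be two points realizing the diameter of $\bar S$. The set $\bar S$ lies in the closed ball of radius 2r about either point. So these are the unique extremal points of ω·ξ on $\bar S$, and ∂S has definite second fundamental form at both.

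Hence, for x in a small ball about ω, the extremal points $\xi_\pm(x)$ of x·ξ are unique and smooth in x. They fill two open caps $\Sigma_\pm\subset\partial S$. The extremal values $h_\pm(x)$ satisfy $\nabla h_\pm=\xi_\pm$.

The coefficient of τⁿ in q(ω, c + τrω) is rⁿR(ω,ω) ≠ 0. So, for x near ω, q(x,·) does not vanish identically on the line through $\xi_\pm(x)$. By Lemma 4(c), $h_\pm(x)$ are the only two values of x·ξ on $Z_n(q(x,\cdot))$.

The condition $\xi\in Z_n(q(x,\cdot))$ is semialgebraic in (x,ξ). By the Tarski–Seidenberg theorem, so are $h_\pm$, their gradients, and the caps. Thus $\Sigma_+\cup\Sigma_-$ has a minimal equation F(ξ). Let N be its degree.

**The degree is two.** Put $\kappa=\partial_xq\cdot\nabla F/F$. Let $\kappa_*$ be its part of degree n − 1 in ξ, and let $F_*$ be the top homogeneous part of F. Then

$$F_*\,\kappa_*=\partial_xR\cdot\nabla F_* .$$

Set x = ξ on the unit sphere, and use (8) and Euler's identity. Since $F_*\neq0$ on a dense subset of the sphere, we may cancel it:

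$$\kappa_*(\xi,\xi)=Nn\,R(\xi,\xi)\qquad(|\xi|=1).$$

On the other hand, apply (6) to the diameter of S. The coefficients of $\tau^{n-1}$ give

$$\kappa_*(\omega,\omega)=2n\,R(\omega,\omega).$$

Since R(ω,ω) ≠ 0, we conclude that N = 2.

**Conclusion.** A quadric containing a cap with definite second fundamental form is an ellipsoid, an elliptic paraboloid, or a two-sheeted hyperboloid. Our two caps have parallel tangent planes and lie between them. This excludes the last two types, so the caps lie on the boundary of an ellipsoid ℰ with centre c.

For x near ω, the two points of ∂ℰ with normal x belong to $Z_n(q(x,\cdot))$. This is a system of analytic identities in x, so it holds on the connected set ℝ^d∖{0}. By (5), q(ω,c) ≠ 0, so q(x,c) ≠ 0 for a dense set of x. Lemmas 4(c) and 5 give S = ℰ.

The converse is due to [FL] and is recalled in Section 6. ∎

### A consequence for orthogonal polynomials

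Bakry's problem asks which domains carry a probability measure with smooth positive density, and an elliptic diffusion operator, having a complete system of orthogonal polynomial eigenfunctions ordered by total degree. Bakry, Orevkov and Zani [BOZ] solved it for bounded planar domains. Orevkov [O] treated a class of domains in ℝ³.

**Corollary 7.** In every dimension, a smooth bounded domain solving Bakry's problem is an ellipsoid.

*Proof.* By [BOZ, §2], the leading coefficient matrix g of the operator is polynomial of degree at most 2. Moreover, some squarefree polynomial Γ vanishing on ∂Ω divides every component of g∇Γ. Hence g annihilates the normal on a dense subset of ∂Ω, and so on all of ∂Ω. Thus ξ·g(x)ξ is admissible, and Proposition 6 applies. ∎

## 5. Proof of Theorem C

Suppose L has positive order and commutes with K. By Section 2, L\*L also commutes with K. We may therefore assume that n is even and that p and q are real. At first we assume only that Ω is smooth.

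Write x = (X,Y), ξ = (1,z) and t = X + zY. Regard p as a polynomial P in (t,Y) with coefficients in ℝ[z].

Let $h_+(z)$ and $h_-(z)$ be the maximum and minimum of t on $\bar\Omega$. For all but countably many z, both are differentiable, and the extremal points are $(t,Y)=(h_\pm,h_\pm')$. Define α and β by $\alpha h_\pm+\beta=h'_\pm$. Lemma 4(a) gives

$$P=\sum_{j=0}^{n/2}g_j(z)\,w^jy^{n-2j},\qquad w=(t-h_+)(t-h_-),\quad y=Y-\alpha t-\beta . \tag{9}$$

Let m = n − 2l be the degree of P in Y. Then $g_j=0$ for j < l. The function $g=g_l$ is the coefficient of $t^{2l}Y^m$ in P, so it is a nonzero polynomial. Also $R=(x\cdot\xi)^{2l}R_1$, where $R_1$ has bidegree (m,m), and $g(z)=R_1((-z,1),(1,z))$. Hence

$$\deg g\le2m. \tag{10}$$

If m > 0, the coefficients of $Y^m$ and $Y^{m-1}$ show that α and β are rational functions of z. Expanding P in powers of y, we see that each $g_jw^j$ lies in ℝ(z)[t]. The last statement is trivial if m = 0.

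**Case I: $g_j\equiv0$ for all j ≥ 1.** By Gauss's lemma, p = c(ξ)ℓ(x,ξ)ⁿ for real polynomials c and ℓ, with ℓ affine in x and homogeneous in ξ. The degree of ℓ in ξ is 0 or 1.

Degree 0 would put the extremal points for almost all directions on one fixed line, which is impossible. So

$$p=c\,(V(x)\cdot\xi)^n$$

for a constant c and a nonzero affine vector field V. By admissibility, V is tangent to ∂Ω. Its flow preserves Ω, and hence the centroid and the covariance form of Ω. In suitable affine coordinates, this flow is therefore the rotation group.

**Case II: $g_j\not\equiv0$ for some j ≥ 1.** Then $w^j$ has rational coefficients, and so does the monic polynomial w. Write

$$w=(t-\eta)^2-\Delta,\qquad h_\pm=\eta\pm\sqrt\Delta,\qquad\alpha=\frac{\Delta'}{2\Delta}.$$

The real rational functions η and Δ have no real poles. We have Δ > 0 on ℝ, and η = O(|z|) and Δ ≍ z² at infinity. We claim that they have no complex poles either.

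Over the field of Puiseux series at any point of ℂ, (9) factors as

$$P=g\,w^l\prod_{i=1}^{m/2}Q_i,\qquad Q_i(t,Y)=y^2+c_iw .$$

For a polynomial in (t,Y), let ν be the least order of its coefficients at that point. By Gauss's lemma, ν is additive on products. We have ν(P) ≥ 0 and ν(w) ≤ 0. The coefficients of Y² and tY in $Q_i$ are 1 and −2α. Thus

$$\nu(g)\ge-l\,\nu(w)-\sum_i\nu(Q_i),\qquad\nu(Q_i)\le\min(0,\nu(\alpha)). \tag{11}$$

Suppose η or Δ has a pole at $z_0$, and put $\varepsilon=z-z_0$. Then ν(w) ≤ −1 there, and one of $h_\pm$, say h, has order −μ < 0. Write $Q_i(t,0)=A_it^2+B_it+C_i$. Since $Q_i(h_\pm,0)=(h'_\pm)^2$,

$$A_i+\frac{B_i}{h}+\frac{C_i}{h^2}=\Big(\frac{h'}{h}\Big)^2\sim\frac{\mu^2}{\varepsilon^2}. \tag{12}$$

Hence $\nu(Q_i)\le-2$. By (11), g vanishes to order at least m + l at $z_0$, and likewise at $\bar z_0\ne z_0$.

Now (10) forces l = 0, and $\nu(Q_i)=-2$ at $z_0$ for every i. It also shows that g has no other zeros. By (11), α has no other poles, so Δ has no other zeros or poles. Since Δ is real and Δ ≍ z², it is a constant multiple of $(z-z_0)(z-\bar z_0)$.

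Thus α ∼ 1/(2ε), and η has a pole of order μ at $z_0$. As $B_1$ and $C_1$ have order at least −2, (12) gives $A_1\sim\mu^2/\varepsilon^2$.

On the other hand, subtract the two equations $Q_1(h_\pm,0)=(h_\pm')^2$ and divide by $h_+-h_-$. We get

$$2A_1\eta+B_1=2\alpha\eta',\qquad\text{so}\qquad A_1\sim-\frac{\mu}{2\varepsilon^2}.$$

This is a contradiction, and the claim follows.

So η is affine and Δ is a positive quadratic polynomial. This says that the convex hull of Ω is an ellipse. By Lemmas 4(c) and 5, Ω is that ellipse.

A rotation-invariant Jordan domain is a disc, so the last assertion of Theorem C is proved.

**Both sets smooth.** Suppose they are not both ellipses. By the symmetry between (p,Ω) and (q,S), we may assume that Ω is in Case I. In suitable coordinates, Ω is rotation invariant and R = cJⁿ, where $J=x_1\xi_2-x_2\xi_1$.

Fix x ≠ 0 and apply Lemma 4(a) to q(x,·). In the associated linear coordinates, J = ay + bτ. Here a ≠ 0, because J(x,·) does not vanish on $x^\perp$. Comparing top-degree parts gives

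$$c\,(ay+b\tau)^n=\sum_jG_j(y)(-\tau^2)^j .$$

The right side has no term $y^{n-1}\tau$. So b = 0, and $G_j=0$ for j ≥ 1.

Hence S is also in Case I. Since R = cJⁿ, the linear part of its vector field is a nonzero multiple of the standard rotation field. Thus S is invariant under rotations about a point.

This proves necessity. Sufficiency is shown in the next section. ∎

## 6. Constructions and proof of Theorem D

**Lemma 8.** Let Ω and S have Lipschitz boundaries. Let P(x,ξ) be a polynomial of degree at most 2 in x and at most 2 in ξ. Suppose that:

- for every ξ, the field $\partial_\xi P(\cdot,\xi)$ is tangent to ∂Ω almost everywhere;
- for every x, the field $\partial_xP(x,\cdot)$ is tangent to ∂S almost everywhere.

Then the Weyl (symmetrically ordered) quantization L of P commutes with K.

*Proof.* Write P = ξ·g(x)ξ + b(x)·ξ + c(x), with g symmetric. Then

$$L=D\cdot gD+b\cdot D+\tilde c$$

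for a polynomial $\tilde c$. The first hypothesis says that gν = 0 and b·ν = 0, where ν is the normal to ∂Ω. By the divergence theorem, L ∈ 𝒜(Ω).

The operator $\hat L$ is the symmetrically ordered operator $P(-D_\xi,\xi)$. So the same argument gives $\hat L\in\mathcal A(S)$. Step 2 of Section 2 completes the proof. ∎

**Known cases.** For ellipsoids with quadratic equations $F_\Omega$ and $F_S$, take $P=F_\Omega(x)F_S(\xi)$. This gives the elliptic operator of [FL]. For planar sets invariant under rotations about $x^0$ and $\xi^0$, take $P=\det(x-x^0,\xi-\xi^0)$.

In the two new cases, the principal parts are those of the classical Jacobi operators on the simplex and on the matrix ball. The point is that lower-order terms can be chosen to satisfy both conditions of Lemma 8.

**Simplices.** Take

$$P=\sum_{i,j}\big(x_{\min(i,j)}-x_ix_j\big)\xi_i\xi_j-c\sum_ix_i(1-x_i)\xi_i .$$

On $\bar\Omega$ we have $g_{ij}=\min(x_i,x_j)-x_ix_j$. This is the covariance matrix of a Brownian bridge at the times $x_i$, so it is positive definite in Ω.

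The component $\partial_{\xi_1}P$ vanishes on the facet $x_1=0$, and $\partial_{\xi_d}P$ vanishes on the facet $x_d=1$. On the facet $x_i=x_{i+1}$ we have $\partial_{\xi_i}P=\partial_{\xi_{i+1}}P$. This proves the first condition.

For the second, put $s=\sum\xi_i$ and t = x·ξ. Then

$$\partial_{x_i}P=\xi_i\Big(\xi_i+2\sum_{j>i}\xi_j-2t-c+2cx_i\Big),\qquad\sum_i\partial_{x_i}P=(s-c)(s-2t).$$

These vanish on the facets $\xi_i=0$ and s = c, respectively.

**Matrix balls.** Use the pairing $\operatorname{tr}(X\Xi^T)$, with Euclidean norm |·| and operator norm ‖·‖. Take

$$P=|\Xi|^2+c^2|X|^2-\operatorname{tr}\big((X\Xi^T)^2\big).$$

The operator is elliptic for ‖X‖ < 1, because $|\operatorname{tr}((X\Xi^T)^2)|\le\|X\|^2|\Xi|^2$.

At almost every X with ‖X‖ = 1, the normal is $uv^T$, where u and v are unit vectors with Xv = u and $X^Tu=v$. Since $\partial_\Xi P=2(\Xi-X\Xi^TX)$, its normal component is

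$$2\,(u^T\Xi v-v^T\Xi^Tu)=0 .$$

The same computation applies to $\partial_XP=2(c^2X-\Xi X^T\Xi)$ on ‖Ξ‖ = c. This proves Theorem D. ∎
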